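\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\sJ{\mathsf{J}}
\def\sK{\mathsf{K}}
\def\sA{\mathsf{A}}
\def\sM{\mathsf{M}}
\def\Re{\mathrm{Re}\,}
\def\ve{\varepsilon}
\def\pri{\,'\!}
\def\osc{\mathop{\mathrm{osc}}\nolimits}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}

\title[Proper pseudo-holomorphic maps]{Critical points and sharp boundary regularity of proper pseudo-holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a proper pseudo-holomorphic map between strictly pseudoconvex regions of the same real dimension, at least four, has no critical point. In particular, proper self-maps are automorphisms. We then determine the boundary regularity of such a map in the H\"older--Zygmund scale. For every $s>1$, if the almost complex structures are of class $\Lambda^s$ and the boundaries are of class $\CC^2\cap\Lambda^{s+1/2}$, the map is of class $\Lambda^s$ up to the boundary. Examples show that both exponents are optimal, and that $\Lambda^s$ cannot be replaced by $\CC^s$ when $s$ is an integer. For $\CC^1$ structures, the map is H\"older continuous with every exponent less than one, but it need not be Lipschitz.
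\end{abstract}

\maketitle

\section{Introduction}
Two facts govern proper holomorphic maps between bounded strictly pseudoconvex domains of $\C^{n+1}$, $n\ge1$. The first one is due to S.~Pinchuk: such a map is unbranched, and a proper self-map is an automorphism (see \cite[Section 4]{PSS}). The second one is regularity up to the boundary. Ch.~Fefferman's theorem \cite{Fe} was extended to $\CC^r$ boundaries, $r>2$, in \cite{Le,PK}, and Yu.~Khurumov \cite{Kh} found that the exact loss is half a derivative; see also \cite{Co}. For $r=2$, where Khurumov announced the same result, A.~Sukhov \cite{Su} proved H\"older continuity with every exponent less than one.

Much less is known in almost complex manifolds. Fefferman's theorem for smooth data was obtained by B.~Coupet, H.~Gaussier and A.~Sukhov \cite{CGS,GS2}, and M.~Peyron \cite{Pe} proved a Poincar\'e--Alexander theorem for model domains. Proper maps were studied by L.~Blanc-Centi \cite{BC}. Her main results are that the critical set is compact, and that the map is of class $\CC^{r-1}$ up to the boundary when both boundaries and both structures are of class $\CC^r$, with $r>2$ not an integer.

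In this paper we prove both classical facts in the almost complex setting, and we find how much regularity of the structures is needed. Let $D$ be a relatively compact domain in a smooth manifold, and let $J$ be an almost complex structure of class $\CC^1$ on $\overline D$. As in \cite{BC}, we call $(D,J)$ a {\em strictly pseudoconvex region} if $D=\{\rho<0\}$ for a $\CC^2$ defining function $\rho$ which is strictly $J$-plurisubharmonic on $\overline D$. Unlike \cite{BC}, we do not ask $J$ to be smooth inside $D$. {\em All regions have the same real dimension $2n+2\ge4$.}

\begin{theo}\label{th:cover}
Let $F:(D,J)\to(D',J')$ be a proper pseudo-holomorphic map between strictly pseudoconvex regions. Then the absolute value of the Jacobian of $F$ lies between two positive constants on the whole of $D$. In particular, $F$ is a finite unbranched covering.
\end{theo}

\begin{cor}\label{cor:self}
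Every proper pseudo-holomorphic self-map of a strictly pseudoconvex region is an automorphism.
\end{cor}

We write $\Lambda^s$ for the H\"older--Zygmund class. It equals $\CC^s$ if $s$ is not an integer, and contains $\CC^s$ otherwise.

\begin{theo}\label{th:reg}
Let $F:(D,J)\to(D',J')$ be a proper pseudo-holomorphic map between strictly pseudoconvex regions, with defining functions $\rho$ and $\rho'$.
\begin{enumerate}
\item The map $F$ is of class $\CC^\alpha$ on $\overline D$ for every $\alpha<1$.
\item Let $s>1$. If $J,J'$ are of class $\Lambda^s$ and $\rho,\rho'$ are of class $\Lambda^{s+1/2}$, then $F$ is of class $\Lambda^s$ on $\overline D$.
\end{enumerate}
\end{theo}

Thus the map loses half a derivative with respect to the boundaries, and nothing with respect to the structures. For $s\le3/2$ the condition on $\rho$ and $\rho'$ holds automatically.

\begin{cor}\label{cor:r}
If $\rho,J$ are of class $\CC^r$ and $\rho',J'$ are of class $\CC^{r'}$, for real numbers $r,r'\ge2$, then $F$ is of class $\Lambda^{\min(r,r')-1/2}$ on $\overline D$.
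\end{cor}

Each of the four data $J,J',\rho,\rho'$ limits the regularity by itself, even when the other three are smooth.

\begin{theo}\label{th:sharp}
In each of the two cases below, there is a biholomorphism $F$ between strictly pseudoconvex regions of $\C^{n+1}$ such that neither $F$ nor $F^{-1}$ is of class $\Lambda^{s'}$ up to the boundary for any $s'>s$, nor of class $\CC^{s-1,1}$ if $s$ is an integer.
\begin{itemize}
\item[(a)] $s\ge1$, the functions $\rho,\rho'$ are smooth, $J'$ is the standard structure, and $J$ is of class $\CC^s$ on $\overline D$ and smooth in $D$.
\item[(b)] $s>3/2$, $s+1/2$ is not an integer, both structures are standard, $D$ is a ball, and $\rho'$ is of class $\CC^{s+1/2}$.
\end{itemize}
\end{theo}

Case (b) uses the shears which are classical in this problem (compare \cite{Kh}). By applying it to slightly larger values of $s$, one sees that the exponent is also optimal when $s+1/2\ge2$ is an integer. For $\CC^1$ structures, case (a) shows that Theorem~\ref{th:reg}(1) is optimal in the H\"older scale; we do not decide whether $F\in\Lambda^1$ in that situation.

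Let us compare with \cite{BC}, always in its arXiv version. Theorem~2 there states the exponent $\max(r,r')-1$ if $|r-r'|<1$, and $\min(r,r')$ otherwise, together with a norm estimate that we do not pursue. Corollary~\ref{cor:r} improves this exponent when $|r-r'|<1/2$. When $|r-r'|>1/2$, the stated exponent exceeds $\min(r,r')-1/2$, and Theorem~\ref{th:sharp}(b) shows that it cannot hold. Likewise, by Theorem~\ref{th:sharp}(a), the $\CC^1$ extension stated in \cite[Theorem 3]{BC} requires more than $\CC^1$ structures; by Theorem~\ref{th:reg}, $\CC^{1+\epsilon}$ is enough. For these reasons we use no result of \cite{BC}, although our first steps follow its plan.

The regularity proofs in \cite{CGS,GS2,BC} lift the map to the cotangent bundle, which costs one derivative. We work instead with the scalar function $u=\rho'\circ F$. It solves a Dirichlet problem, so it is more regular than $F$, and it determines the complex normal component of $dF$. On a polydisc of size $\delta\times\sqrt\delta$, the Levi form allows us to recover the other components at the cost of a factor $\delta^{-1/2}$. This factor accounts for the half derivative.

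The paper is arranged as follows. Section 2 collects the preliminaries. In Section 3 we compare the distances to the boundaries and obtain a first extension of $F$. In Section 4 we identify the scaling limits of $F$ and prove an estimate for the linearized equation. The theorems are proved in Section 5.

\section{Preliminaries}
We fix Riemannian metrics and finite atlases, and we extend $\rho,\rho'$ and the matrices of $J,J'$ slightly beyond the closures. The constants implied by $\lesssim$ and $\asymp$ may depend on $F$ and on the regions, but never on the variable point $p$ or on the increment $h$. We put $\delta=\delta(p)=|\rho(p)|$. Points of $\C^{n+1}$ are written $z=(z_0,\pri z)$, with $z_j=x_j+iy_j$. The ball of radius $R$ centered at $0$ is $B_R$, and the unit disc is $\D$.

\subsection{Pseudo-holomorphic maps and the Levi form}
A $\CC^1$ map $F$ is pseudo-holomorphic if $dF\,J=J'(F)\,dF$. This system has injective symbol, and we use the standard interior $L^q$ estimate in the following form. Let $J_1,J_2$ be Lipschitz fields of linear complex structures over a ball $B$, let $B'\Subset B$ and $2\le q<\infty$. Then
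\begin{equation}\label{ell}
\|V\|_{W^{1,q}(B')}\le C\big(\|dV\,J_1-J_2\,dV\|_{L^q(B)}+\|V\|_{L^2(B)}\big),
\end{equation}
where $C$ depends only on $q$, the balls and the Lipschitz norms of $J_1,J_2$. Taking difference quotients, we get
\begin{equation}\label{ell2}
\|V\|_{W^{2,q}(B')}\le C\|V\|_{L^2(B)}\qquad\text{if }dV\,J_1=J_2\,dV.
\end{equation}
In particular pseudo-holomorphic maps belong to $W^{2,q}_{loc}$. Unless otherwise stated, $q$ is a fixed exponent greater than $2n+2$.

By \cite{NW} (see also \cite{IR}), every sufficiently small tangent vector is the derivative $\partial_xf(0)$ of a $J$-holomorphic disc $f$ contained in a prescribed ball around its base point. The smallness required depends only on the ball and on the $\CC^1$ norm of $J$.

For a real function $\psi$, set $d^c\psi=-d\psi\circ J$ and $\partial\psi=\frac12(d\psi+i\,d^c\psi)$. The Levi form is $\LL\psi(X)=dd^c\psi(X,JX)$, and $\psi$ is strictly plurisubharmonic if $\LL\psi$ is positive definite. These operators commute with pseudo-holomorphic maps. In particular $\triangle(\psi\circ f)=\LL\psi(\partial_xf)$ for a disc $f$. Restricting to discs, we obtain the following maximum principle. If $\psi,\psi'$ are of class $\CC^2$ and $\psi+\psi'\circ F$ has a local maximum at $p$, then
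\begin{equation}\label{mp}
\LL\psi(X)+\LL\psi'(dF_pX)\le0\qquad\text{for every tangent vector $X$ at $p$.}
\end{equation}

\subsection{H\"older--Zygmund spaces}
Let $\Delta_hf=f(\cdot+h)-f$. For $a>0$, a bounded continuous function on a Euclidean space is in $\Lambda^a$ if $|\Delta_h^kf|\lesssim|h|^a$ for one, hence every, integer $k>a$. On the closure of a Lipschitz domain $\Omega$, one takes restrictions. We use the following standard facts (see \cite{Tr,DS,BL}).
\begin{itemize}
\item $\Lambda^a$ is an algebra, and $f\in\Lambda^{a+1}$ if and only if $f,df\in\Lambda^a$.
\item If $f\in\Lambda^a$ and $\Phi\in\Lambda^b$ with $b>1$, then $f\circ\Phi\in\Lambda^{\min(a,b)}$. If moreover $\Phi$ is a $\CC^1$ diffeomorphism, then $\Phi^{-1}\in\Lambda^b$.
\item (Whitney's inequality.) On a ball, the uniform distance from $f$ to the polynomials of degree $<k$ is at most $C\sup|\Delta^k_hf|$, the differences being taken inside the ball.
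\item Let $k>a$. A bounded function is in $\Lambda^a(\overline\Omega)$ if, on each set $B(x,R)\cap\Omega$, it is within $CR^a$ of a polynomial of degree $<k$.
\end{itemize}
We also use the Leibniz formula
\begin{equation}\label{leib}
\Delta_h^k(fg)=\sum_{i=0}^k\binom ki\,\Delta_h^if\cdot(\Delta_h^{k-i}g)(\cdot+ih),
\end{equation}
and a version of the Hardy--Littlewood lemma.

\begin{lm}\label{lm:HL}
Let $f$ be continuous in $D$ near $p_0\in\partial D$, and let $k>a>0$. Assume that, in a chart, $|\Delta_h^kf(p)|\lesssim|h|^a$ whenever $|h|\le c\,\delta(p)$. Then $f$ is of class $\Lambda^a$ on $\overline D$ near $p_0$.
\end{lm}

\begin{proof}
By Whitney's inequality, $f$ is within $Cr^a$ of a polynomial of degree $<k$ on every ball $B(y,r)$ with $r\le c'\delta(y)$. Let $e$ be the inner normal at $p_0$. Given $x\in D$ near $p_0$ and a small $R$, put $y=x+C_1Re$ with $C_1$ large. For $x'\in B(x,R)\cap D$, consider the balls with centers $x'+\theta^j(y-x')$ and radii $r_j=c''R\theta^j$, $j\ge0$. If $c''$ is small and $\theta<1$ is close to $1$, they are of the above type, and two consecutive ones contain a common ball of comparable radius. They lie within $O(r_j)$ of $x'$. The corresponding polynomials therefore satisfy $|P_j(x')-P_{j+1}(x')|\lesssim r_j^a$, and $P_j(x')\to f(x')$ by continuity. Since $P_0$ does not depend on $x'$, we get $|f-P_0|\lesssim R^a$ on $B(x,R)\cap D$.
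\end{proof}

\subsection{Dilations and model domains}\label{ss:dil}
We recall the almost complex form of Pinchuk's scaling \cite{GS2,Lee}. Work in a chart near a boundary point. Choose complex linear isomorphisms $T_p:\C^{n+1}\to(\R^{2n+2},J(p))$, continuous in $p$, with $d\rho_p\circ T_p=dx_0$. For $p\in D$, set
$$S_pz=T_p(\delta z_0,\sqrt\delta\pri z),\qquad \rho^p(z)=\delta^{-1}\rho(p+S_pz),\qquad J^p(z)=S_p^{-1}J(p+S_pz)S_p.$$
Then
\begin{equation}\label{S}
\|S_p\|\lesssim\delta^{1/2},\qquad\|S_p^{-1}\|\lesssim\delta^{-1}.
\end{equation}

Let $p\to p_\infty\in\partial D$. By Taylor's formula, $\rho^p$ converges in $\CC^2_{loc}$ to $\tilde\rho=-1+x_0+Q(\pri z)$, where $Q$ is a real quadratic form. The matrix $J(p+S_pz)-J(p)$ is $O(\sqrt\delta)$ in $\CC^1_{loc}$. Conjugation by $S_p$ multiplies the block which maps $\pri z$ to $z_0$ by $\delta^{-1/2}$, and the other blocks by at most $1$. Hence $J^p$ converges in $\CC^1_{loc}$ to a structure $\tilde J$ which differs from the standard structure $J_{st}$ only in that block, by a term linear in $\pri z$. Its $(1,0)$-forms are spanned by
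$$dz_1,\dots,dz_n\quad\text{and}\quad\vartheta=dz_0+\ell,\qquad \ell=\sum_{j\ge1}\ell_j(\pri z)\,d\bar z_j,$$
where the $\ell_j$ are $\R$-linear. We call $\Sigma=\{\tilde\rho<0\}$, equipped with $\tilde J$, a {\em model domain}. Its slices $\{\pri z=\mathrm{const}\}$ are half-planes with their standard structure. The form $\tilde\omega=dd^c\tilde\rho$ has constant coefficients and involves only the variables $\pri z$. The Levi form of $\rho^p$ at $X$ equals $\delta^{-1}\LL\rho(S_pX)$, so
\begin{equation}\label{levi}
\LL\tilde\rho(X)=\tilde\omega(X,\tilde JX)\asymp|\pri X|^2.
\end{equation}

The $(0,2)$-part of $d\vartheta$ is the constant form $\nu=\bar\partial\ell$. If $\nu=0$, then $\ell=\bar\partial g$ for a quadratic polynomial $g$ in $\pri z,\pri\bar z$, and $z_0+g$ is $\tilde J$-holomorphic. After adding a holomorphic polynomial to $g$ and changing $\pri z$ linearly, we then have $\tilde J=J_{st}$ and $\tilde\rho=x_0+|\pri z|^2$. So $\Sigma$ becomes the Siegel domain $\H$.

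\section{H\"older $1/2$-continuous extension}
From now on, and until the examples, $F:(D,J)\to(D',J')$ is a proper pseudo-holomorphic map between strictly pseudoconvex regions. We write
$$u=\rho'\circ F,\qquad p'=F(p),\qquad\delta'=|\rho'(p')|.$$

\subsection{Distances to the boundaries}
The next statement appears in \cite{BC}. The proof below needs no information on the critical values.

\begin{prop}\label{prop:dist}
We have $|u|\asymp|\rho|$ on $D$.
\end{prop}

\begin{proof}
Let $b=\rho-K\rho^2$. Then $\LL b=(1-2K\rho)\LL\rho-8K|\partial\rho|^2$. If $K$ is large, $\LL b$ takes a negative value at each point of the collar $U=\{-1/K<\rho<0\}$. Define $b'$ and $U'$ in the same way. By properness, $u\to0$ at $\partial D$.

For small $c>0$, the function $u-cb$ is nonpositive on $\partial U$. It has no local maximum in $U$, by \eqref{mp}. Hence $u\le cb\le c\rho$ in $U$.

Similarly, for small $c>0$, the function $\rho-c\,b'\circ F$ is nonpositive on the boundary of $F^{-1}(U')$. At a local maximum, \eqref{mp} would give $c\,\LL b'(dF\,X)\ge\LL\rho(X)>0$ for all $X\ne0$. Then $dF$ would be injective, hence bijective, and $\LL b'$ would be positive definite at a point of $U'$. This is impossible, so $\rho\le c\,b'\circ F\le cu$ in $F^{-1}(U')$. The complements of $U$ and $F^{-1}(U')$ in $D$ are compact, and the result follows.
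\end{proof}

\subsection{Estimate of the differential}
We need a form of the Kobayashi metric estimates of \cite{GS1,IR}.

\begin{lm}\label{lm:disc}
Let $f:\D\to D$ be a $J$-holomorphic disc with $\rho\circ f\ge-\eta$. Then $|df(0)|\le C\sqrt\eta$ and $|d(\rho\circ f)(0)|\le C\eta$, where $C$ depends only on the region.
\end{lm}

\begin{proof}
We may assume $\eta\le\max|\rho|$. Let $\zeta_0$ maximize $(3/4-|\zeta|)|df(\zeta)|$ on $|\zeta|\le3/4$; we may assume that the maximum is positive. Put $m=|df(\zeta_0)|$ and $r=(3/4-|\zeta_0|)/2$, so that $|df|\le2m$ for $|\zeta-\zeta_0|\le r$. Let $R=\min(r/2,c/m)$, with $c$ so small that $g(\zeta)=f(\zeta_0+R\zeta)$ maps $\D$ into one chart. Apply \eqref{ell2} to $g$ minus its mean, and use Poincar\'e's inequality. Then use Jensen's formula on the disc of radius $r$ around $\zeta_0$, together with $\triangle(\rho\circ f)\asymp|df|^2$. This gives
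$$(Rm)^2\lesssim\int_{|\zeta-\zeta_0|<R}|df|^2\lesssim\frac{\eta}{\log(r/R)}.$$
If $R=r/2$, we get $rm\lesssim\sqrt\eta$. Otherwise $\log2\le\log(rm/c)\lesssim\eta\lesssim1$, and again $rm\lesssim1\lesssim\sqrt\eta$. Thus $|df|\lesssim\sqrt\eta$ for $|\zeta|\le1/2$. On that disc $\rho\circ f$ and its Laplacian are $O(\eta)$, which gives the second bound.
\end{proof}

For $p$ near $\partial D$, let $\|X\|_p=\delta^{-1/2}|X|+\delta^{-1}|\partial\rho_p(X)|$, so that $\|X\|_p\asymp|S_p^{-1}X|$. We use the same notation in $D'$.

\begin{prop}\label{prop:kob}
Near $\partial D$ we have $\|dF_pX\|_{p'}\lesssim\|X\|_p$. In particular $|dF|\lesssim\delta^{-1/2}$ and $|du|\lesssim1$, and $F$ is of class $\CC^{1/2}$ on $\overline D$.
\end{prop}

\begin{proof}
The structures $J^p$ are bounded in $\CC^1$ on a fixed ball where $-2<\rho^p<0$. So, if $|S_p^{-1}X|$ equals a suitable small constant, there is a $J$-holomorphic disc $f$ with $f(0)=p$, $\partial_xf(0)=X$ and $-2\delta<\rho\circ f<0$. By Proposition~\ref{prop:dist}, Lemma~\ref{lm:disc} applies to $F\circ f$ with $\eta\asymp\delta\asymp\delta'$. This gives the estimate. The last assertion follows from Lemma~\ref{lm:HL}, after embedding the target manifold in a Euclidean space.
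\end{proof}

\section{The scaling method}
We work in charts near a point of $\partial D$ and near its image. We abbreviate $S_p$ to $S$, and we denote by $S'$ the dilation of the target at $p'$. The map
$$G^p(z)=S'^{-1}\big(F(p+Sz)-p'\big)$$
is $(J^p,J'^{p'})$-holomorphic and fixes $0$.

\subsection{Convergence}
\begin{lm}\label{lm:conv}
Let $p_k\to p_\infty\in\partial D$. A subsequence of $(G^{p_k})$ converges in $\CC^1_{loc}(\Sigma)$ to a smooth pseudo-holomorphic map $G:\Sigma\to\Sigma'$ between model domains. It satisfies $G(0)=0$ and $|\tilde\rho'\circ G|\asymp|\tilde\rho|$, and it extends continuously to the closure of $\Sigma$ in $\C^{n+1}$.
\end{lm}

\begin{proof}
For $z$ in a compact subset of $\Sigma$, we have $\delta(p+Sz)\asymp\delta$ and $\|SX\|_{p+Sz}\lesssim|X|$. Proposition~\ref{prop:kob} gives, at the point $p+Sz$,
$$|dF\,SX|\lesssim\sqrt\delta\,|X|,\qquad|\partial\rho'_F(dF\,SX)|\lesssim\delta|X|.$$
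Since $\Sigma$ is connected, the first bound yields
\begin{equation}\label{disp}
|F(p+Sz)-p'|\lesssim\sqrt\delta.
\end{equation}
So we may replace $\partial\rho'_F$ by $\partial\rho'_{p'}$ in the second bound. This shows that $dG^p$ is locally bounded, and \eqref{ell2} gives a convergent subsequence. The limit is smooth because the model structures are smooth.

Propositions~\ref{prop:dist} and~\ref{prop:kob} pass to the limit. The first gives $|\tilde\rho'\circ G|\asymp|\tilde\rho|$. The second gives $|d\pri G|\lesssim|\tilde\rho|^{-1/2}$ and $|\partial\tilde\rho'_G\circ dG|\lesssim1$ on bounded subsets of $\Sigma$. Hence $\pri G$ extends continuously. So does $G_0$, because $|dG_0|\lesssim1+|\pri G|\,|d\pri G|$ on these sets.
\end{proof}

\subsection{Properties of the limit map}
\begin{prop}\label{prop:limit}
Every limit map $G$ satisfies $\tilde\rho'\circ G=\tilde\rho$ and $dG(\zeta,\pri0)=(\zeta,\pri0)$ for $\zeta\in\C$. Its differential is everywhere invertible.
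\end{prop}

\begin{proof}
We first show that $\pri G$ does not depend on $z_0$. As in \cite{Lee,BC}, we distinguish two cases.

Suppose $\nu\ne0$. For $j\ge1$ the function $G_j$ is $\tilde J$-holomorphic, so $dG_j=g_0\vartheta+\sum_{i\ge1} g_i\,dz_i$. The $(0,2)$-part of $ddG_j=0$ reads $g_0\nu=0$. Hence $g_0=0$, as required.

Suppose $\nu=0$, and identify $\Sigma$ with $\H$. Let $\Phi$ be the Cayley map onto the unit ball, and let $\psi=|\Phi|^2-\log|1-z_0|$. This function is strictly plurisubharmonic, is at most $1$, and tends to $-\infty$ at infinity. For large $K$, the function $\psi-K\arctan(\tilde\rho'\circ G)$ exceeds $1$ somewhere, so it attains its maximum inside $\H$. By \eqref{mp}, $dG$ is injective at that point. Now $G^*\nu'$ is the $(0,2)$-part of $d(G^*\vartheta')$, which vanishes since the source is integrable. Hence $\nu'=0$, and we may view $G$ as a non-constant holomorphic self-map of $\H$, continuous up to $\partial\H$, with $G(\partial\H)\subset\partial\H$.

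A non-constant continuous CR map between smooth strictly pseudoconvex hypersurfaces of $\C^{n+1}$ is a smooth local diffeomorphism \cite{PT}. A smooth CR diffeomorphism between connected pieces of the sphere extends to an automorphism of the ball \cite{Al}. So $G$ is an automorphism of $\H$. It is therefore projective, and $\tilde\rho'\circ G=\tilde\rho/|l|^2$ for a complex affine function $l$. By Lemma~\ref{lm:conv}, $l$ is bounded on $\H$, hence constant. The Levi form of $\tilde\rho'\circ G$ thus vanishes in the $z_0$ direction. By \eqref{levi}, $\pri G$ does not depend on $z_0$. This property is unaffected by the changes of coordinates made above.

In both cases, \eqref{levi} now shows that $\tilde\rho'\circ G$ is harmonic on each half-plane $\{\pri z=\mathrm{const}\}$. It is comparable to $\tilde\rho$ there, so reflection and Liouville's theorem give $\tilde\rho'\circ G=a(\pri z)\tilde\rho$. Then
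$$G^*\tilde\omega'=a\,\tilde\omega+da\wedge d^c\tilde\rho+d\tilde\rho\wedge d^ca+\tilde\rho\,dd^ca.$$
Contracting with $\partial/\partial x_0$, we get $d^ca=0$. So $a$ is constant, and $a=1$ because $G(0)=0$. On each half-plane, $G_0-z_0$ is then holomorphic with constant real part, which gives $dG(\zeta,\pri0)=(\zeta,\pri0)$. Finally $G^*\tilde\omega'=\tilde\omega$. If $dG\,X=0$, this forces $\pri X=0$, and hence $X=0$.
\end{proof}

\subsection{The linearized equation}\label{ss:lin}
Fix $R_0$ such that $-2<\rho^p<-1/2$ on $B_{3R_0}$ for all $p$ under consideration. From now on $\delta$ is small, and $G$ denotes $G^p$. Put
$$P=p+S(B_{2R_0}),\qquad M=1+\sup_P|dF|,$$
$$\sJ=J^p,\qquad\sK=J'^{p'}\circ G,\qquad\sA(W)=(dJ'^{p'})_G(W).$$
On $B_{2R_0}$, the maps $G,\sJ,\sK$ are bounded in $\CC^1$ and $\sA$ is bounded, uniformly in $p$. In formulas on this ball, functions defined on $D$ are evaluated at $p+Sz$.

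For a unit vector $\xi\in\R^{2n+2}$, let a dot denote the derivative along $\hat\xi=\delta S^{-1}\xi$. This vector is bounded, and $\pri\hat\xi=O(\sqrt\delta)$. We have
\begin{equation}\label{dots}
V:=\dot G=\delta S'^{-1}\partial_\xi F,\qquad \dot\sJ=\delta S^{-1}(\partial_\xi J)S,\qquad\dot\sK=\sA(V)=\delta S'^{-1}dJ'_F(\partial_\xi F)S'.
\end{equation}
By \eqref{S}, $|\dot\sJ|+|\dot\sK|\lesssim\sqrt\delta M$. Differentiating $dG\,\sJ=\sK\,dG$ gives
\begin{equation}\label{eqV}
dV\,\sJ-\sK\,dV=\dot\sK\,dG-dG\,\dot\sJ.
\end{equation}
Set $\ve=\sup_\xi\|dV\|_{L^q(B_{R_0})}$.

\begin{lm}\label{lm:small}
As $\delta\to0$, we have $\sqrt\delta M\to0$ and $\ve\to0$. Moreover $\ve\lesssim\sqrt\delta M+\osc_Pdu$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:conv} and Proposition~\ref{prop:limit}, $V-(\hat\xi_0,\pri0)\to0$ uniformly on $B_{2R_0}$ and in $\xi$. Since $\sqrt\delta|\partial_\xi F|\asymp\sqrt\delta|V_0|+|\pri V|$, we get $\sqrt\delta M\to0$. Applying \eqref{ell} to $V-V(0)$, we obtain
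$$\ve\lesssim\sqrt\delta M+\sup_\xi\osc_{B_{2R_0}}V\to0.$$
Finally $\pri V=O(\sqrt\delta M)$, and by \eqref{disp},
$$V_0=\frac{2\delta}{\delta'}\,\partial\rho'_{p'}(\partial_\xi F)=\frac{2\delta}{\delta'}\,\partial u(\xi)+O(\sqrt\delta M).$$
As $\osc_P\partial u\lesssim\osc_Pdu+\sqrt\delta$, the last assertion follows.
\end{proof}

For $W\in W^{1,q}(B_R,\C^{n+1})$, define the linearized operator and the complex normal component by
$$\DD W=dW\,\sJ-\sK\,dW-\sA(W)\,dG,\qquad\NN W=(\partial\rho'^{p'})_G(W).$$
In the next estimate, the right-hand side contains no norm of $W$ itself.

\begin{prop}\label{prop:korn}
For every $R\le R_0$ there are $R'\in(0,R)$ and $C$ such that, for all $p$ with $\delta$ small enough and all $W$,
$$\|W\|_{W^{1,q}(B_{R'})}\le C\big(\|\DD W\|_{L^q(B_R)}+\|\NN W\|_{L^\infty(B_R)}\big).$$
\end{prop}

\begin{proof}
Write $r=\rho'^{p'}$, $\theta=d^cr$ and $\omega=d\theta$, all evaluated along $G$. Let $w_1=dr(W)$ and $w_2=\theta(W)$, so that $w_1+iw_2=2\NN W$. For a vector $X$ and $Y=dG\,X$, we have
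\begin{align*}
dw_1(\sJ X)&=\nabla^2r(\sK Y,W)+dr(dW\,\sJ X),\\
dw_2(X)&=(\partial_Y\theta)(W)-dr(\sK\,dW\,X),\\
(\partial_W\theta)(Y)&=-\nabla^2r(W,\sK Y)-dr(\sA(W)Y).
\end{align*}
Add these three identities. Since $\omega(Y,W)=(\partial_Y\theta)(W)-(\partial_W\theta)(Y)$, we get
\begin{equation}\label{cartan}
\omega(dG\,\cdot\,,W)=dw_1\circ\sJ+dw_2-dr\circ\DD W.
\end{equation}

Consider the linear maps $\sM(z):W\mapsto(w_1,w_2,\omega(dG\,\cdot\,,W))$. Along any sequence with $\delta\to0$, a subsequence of these fields converges uniformly to the corresponding field of a limit map. The limit is injective at every point. Indeed, if the third component vanishes, then $\pri W=0$ by \eqref{levi} and the invertibility of $dG$, and then $w_1=w_2=0$ gives $W_0=0$. After decreasing $R$, we therefore have
$$\langle\sM(z)W,\sM(0)W\rangle\ge c|W|^2\qquad(z\in B_R)$$
for all small $\delta$.

Let $\chi\in\CC_0^\infty(B_R)$ satisfy $0\le\chi\le1$, with $\chi=1$ on $B_{R/2}$. Put $E=\|\DD W\|_{L^2(B_R)}+\|\NN W\|_{L^2(B_R)}$. Multiply the last inequality by $\chi^2$, insert \eqref{cartan} in the first factor, and integrate by parts the terms containing $dw_1,dw_2$. We obtain
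$$\|\chi W\|_{L^2}^2\lesssim E\,\big(\|\chi W\|_{L^2}+\|\chi^2dW\|_{L^2}\big).$$
On the other hand, \eqref{ell} with exponent $2$, applied to $\chi^2W$, gives $\|\chi^2dW\|_{L^2}\lesssim E+\|\chi W\|_{L^2}$. Hence $\|\chi W\|_{L^2}\lesssim E$. By \eqref{ell} and Sobolev's embedding, used finitely many times to raise the exponent from $2$ to $q$, the estimate follows with $R'=R/4$.
\end{proof}

We shall apply this to differences of $V$. Let $0<|h|\le c\delta$. On the rescaled ball, $\Delta$ denotes the difference with step $S^{-1}h$, which corresponds to $\Delta_h$ on $D$. This step is $O(c)$. We use only finitely many balls and differences, and we take $c$ so small that all the translates involved stay in the relevant balls. For $W=\Delta^kV$, formulas \eqref{S} and \eqref{dots} give
\begin{equation}\label{W}
\begin{gathered}
\sA(W)=\delta S'^{-1}dJ'_F(\Delta_h^k\partial_\xi F)S',\qquad\NN W=\frac{\delta}{\delta'}\,\partial\rho'_F(\Delta^k_h\partial_\xi F),\\
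|\Delta_h^k\partial_\xi F(p)|\lesssim\delta^{-1/2}|W(0)|.
\end{gathered}
\end{equation}
Note also that, with $\xi=h/|h|$,
\begin{equation}\label{avg}
\Delta\,dG=\frac{|h|}{\delta}\int_0^1dV(\cdot+tS^{-1}h)\,dt.
\end{equation}

\section{Proofs of the theorems}
\subsection{Proof of Theorem \ref{th:cover} and Corollary \ref{cor:self}}
We have $|\det S|\asymp|\det S'|$ by Proposition~\ref{prop:dist}, and $|\det dG^p(0)|\asymp1$ for small $\delta$ by Lemma~\ref{lm:conv} and Proposition~\ref{prop:limit}. So $|\det dF|\asymp1$ near $\partial D$, and the critical set $Z$ is compact. We assume that $Z\ne\emptyset$ and derive a contradiction. The argument rests on the positivity of the intersections of $Z$ with discs, a property used by W.~Zhang \cite{Zh} to describe critical sets in dimension four.

\smallskip
{\em Step 1: the Jacobian along a disc.} Let $\Omega,\Omega'$ be local non-vanishing $(n+1,0)$-forms of class $\CC^1$, and write $F^*\Omega'=j\,\Omega$. Then $j\in W^{1,q}_{loc}$, and locally $Z=\{j=0\}$. The $(n+1,1)$-parts of $d\Omega$ and $d\Omega'$ are $\beta\wedge\Omega$ and $\beta'\wedge\Omega'$, for continuous $(0,1)$-forms $\beta,\beta'$. Since $F^*$ preserves types,
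$$\bar\partial_Jj=j\,(F^*\beta'-\beta).$$
The right-hand side is continuous and $J$ is $\CC^1$. By Friedrichs' lemma, $\bar\partial_J$ of the mollifications of $j$ converges to it locally uniformly. So the equation can be restricted to any small $J$-holomorphic disc $f\in W^{1,q}(\D)$, and we get $\bar\partial(j\circ f)=\gamma\cdot(j\circ f)$ with $\gamma\in L^q(\D)$.

Let $T$ be the Cauchy--Green operator of $\D$, normalized by $T\gamma(0)=0$. Then $e^{-T\gamma}\,j\circ f$ is holomorphic. Consequently, if $j\circ f$ has no zero on $\partial\D$, its winding number there vanishes if and only if $f(\D)\cap Z=\emptyset$.

\smallskip
{\em Step 2: a supporting hypersurface.} We claim that there are $p\in Z$ and a strictly plurisubharmonic $\CC^2$ function $\psi$ near $p$, with $d\psi_p\ne0$, such that $\psi|_Z$ has a local maximum at $p$.

Take coordinates centered at a maximum point of $\rho|_Z$. For a small generic $\lambda>0$, the function $\psi_1=\rho-\lambda|x|^2$ is strictly plurisubharmonic near $0$ and has invertible Hessian there. Its restriction to $Z$ has a strict local maximum at $0$. If $d\psi_1(0)\ne0$, we are done. Otherwise, choose $y\notin Z$ very close to $0$; this is possible because $\rho$ has no local maximum in $D$. The function $\psi(x)=\psi_1(x)-d\psi_1(y)x$ is strictly plurisubharmonic in a fixed neighborhood of $0$, where $y$ is its only critical point. Its restriction to $Z$ has a local maximum at a point $p$ close to $0$, and $p\ne y$. This proves the claim.

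\smallskip
{\em Step 3: moving a disc off $Z$.} Normalize so that $p=0$, $J(0)=J_{st}$, $\psi(0)=0$ and $d\psi_0=dx_0$. Near $0$ we have $Z\subset\{\psi\le0\}$. The equation of discs is $f_{\bar\zeta}=A(f)\overline{f_\zeta}$, where $A$ is a $\CC^1$ matrix with $A(0)=0$. Fix $a\in\C$. For small $\lambda>0$ and $0\le t\le1$, put
$$\phi_t(\zeta)=\big(\lambda^2(t+a\zeta^2),\lambda\zeta,0,\dots,0\big).$$
The contraction principle in $W^{1,q}(\D)$ solves $f_t=\phi_t+T\big(A(f_t)\overline{(f_t)_\zeta}\big)$, continuously in $t$, with $f_t-\phi_t=O(\lambda^2)$. Substituting this back, we find
$$f_t=\phi_t+\lambda^2\big(v|\zeta|^2+v'\bar\zeta^2\big)+o(\lambda^2),$$
where the vectors $v,v'$ depend only on $dA(0)$. For a suitable choice of $a$, it follows that
$$\psi\circ f_t=\lambda^2\big(t+c|\zeta|^2+o(1)\big)$$
uniformly on $\overline\D$ and in $t$. Taking Laplacians in the sense of distributions, we see that $4c=\LL\psi(\partial/\partial x_1)>0$.

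For small $\lambda$, the circles $f_t(\partial\D)$ therefore avoid $Z$, and so does the whole disc $f_1$. The winding number of $j\circ f_t$ is then zero for all $t$. But $f_0(0)=0\in Z$, which contradicts Step 1. Hence $Z=\emptyset$. A proper local diffeomorphism is a finite covering, and Theorem~\ref{th:cover} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor:self}]
Let $d$ be the number of sheets of $F:D\to D$. For small $\eta>0$, let $K=\{\rho\le-\eta\}$. The inclusions $K\subset D\subset\overline D$ are homotopy equivalences. By Lemma~\ref{lm:disc}, the iterates $F^k$ are equicontinuous on $K$. So there are $k<l$ such that $F^k|_K$ and $F^l|_K$ are close enough to be homotopic in the compact manifold with boundary $\overline D$. Then $F^k$ and $F^l$ are homotopic as self-maps of $D$, and the images of $\pi_1(D)$ under them have the same index. This means that $d^k=d^l$, so $d=1$.
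\end{proof}

\subsection{Regularity of $\rho'\circ F$}
\begin{lm}\label{lm:u}
The following statements hold in a chart near any point of $\partial D$.
\begin{itemize}
\item[(i)] Let $\beta,\tau\in(0,1)$, $A\ge1$ and $w(t)=(t+\tau)^\beta$. If $\delta(1+|dF|)^2\le A\,w(\delta)$ on $D$, then $|\Delta_hdu|\le CA\,w(\delta)$ for $|h|\le c\delta$, where $C,c$ do not depend on $A,\tau$.
\item[(ii)] If $|dF|\lesssim\delta^{-\gamma}$ for every $\gamma>0$, then $du$ is $\CC^\alpha$ up to the boundary for every $\alpha<1$.
\item[(iii)] Under the hypotheses of Theorem~\ref{th:reg}(2), let $1<\sigma<\sigma'\le\min(s,\sigma+1/2)$. If $F$ is $\Lambda^\sigma$ up to the boundary, then $u$ is $\Lambda^{\sigma'+1/2}$ up to the boundary.
\end{itemize}
\end{lm}

\begin{proof}
The Levi form $\LL u(X)$ equals $\nabla^2u(X,X)+\nabla^2u(JX,JX)$ plus a term linear in $du$, whose coefficients involve $J$ and $dJ$. Sum the identity $\LL u(X)=\LL\rho'(dF\,X)$ over the coordinate vectors. Then flatten the boundary by taking $y_1=-\rho$ as one of the coordinates. We obtain a uniformly elliptic problem
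$$\mathcal Pu:=\sum a^{ij}\partial_{y_i}\partial_{y_j}u=g\quad\text{for }y_1>0,\qquad u=0\quad\text{for }y_1=0,$$
where
$$g=\sum_i(\LL\rho')_F(\partial_iF)+b\cdot du.$$
The coefficients $a^{ij}$ are built from $J,d\rho$ and are $\CC^1$. The coefficient $b$ is built from $J,dJ,d\rho,\nabla^2\rho$. The function $u$ is Lipschitz and lies in $W^{2,q}_{loc}$, so the maximum principle applies to it \cite[Theorem 9.1]{GT}. Also $|g|\lesssim1+|dF|^2$.

(i) Let $B_t^+$ be the half-ball of radius $t$ centered at a boundary point, and let
$$E(t)=t^{-1}\min_{\lambda\in\R}\ \sup_{B_t^+}|u-\lambda y_1|.$$
Let $v$ solve $\mathcal Pv=0$ in $B_t^+$, with $v=u$ on $\partial B_t^+$. In $B^+_t$ we have $|g|\lesssim Aw(t)/y_1$ and $\mathcal P\sqrt{ty_1}\le-c/y_1$. Hence $|u-v|\lesssim Aw(t)\,t$. For each $\lambda$, the function $v-\lambda y_1$ solves the homogeneous equation and vanishes on the flat part of the boundary. Schauder's estimate bounds its second derivatives on $B_{t/2}^+$ by $Ct^{-2}\sup|v-\lambda y_1|$. Taylor's formula at the center then gives, for $\theta\le1/2$,
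$$E(\theta t)\le C\theta E(t)+C\theta^{-1}Aw(t).$$
Fix $\theta$ with $C\theta\le\theta^\beta/2$. Since $w(\theta t)\ge\theta^\beta w(t)$, iteration from a fixed radius gives $E(t)\lesssim Aw(t)$.

Take $t\asymp\delta(p)$, and apply the interior gradient estimate to $u-\lambda y_1$. We get $|du+\lambda\,d\rho|\lesssim Aw(\delta)$ on $B(p,c\delta)$. The minimizing $\lambda$ is bounded and $d\rho$ is Lipschitz, so (i) follows.

(ii) Take a small smooth domain in the half-space whose boundary contains a flat piece around the given point. Let $\mathcal G$ be the solution operator for $\mathcal P$ in this domain, with zero boundary values. Then $u-\mathcal Gg$ solves the homogeneous equation and vanishes on the flat piece, so it is $\CC^2$ up to that piece. As $g$ lies in every $L^r$, $r<\infty$, we have $\mathcal Gg\in W^{2,r}$ for all these $r$ \cite[Theorem 9.15]{GT}. This proves (ii).

(iii) Put $a=\max(2,\sigma'+1/2)$. The flattening map is $\Lambda^a$, and $a^{ij}\in\Lambda^{a-1}$. The function $g$ is bounded. If $a>2$, then $g\in\Lambda^{a-2}$, because $dF,du\in\Lambda^{\sigma-1}$ and $a-2\le\min(\sigma-1,s-3/2)$. If $a$ is not an integer, Schauder theory gives $u\in\Lambda^a$.

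If $a$ is an integer, then $u-\mathcal Gg$ is $\CC^{a+1/2}$ up to the flat piece, and $\mathcal G$ maps $\Lambda^{r-2}$ to $\Lambda^r$ for $r=a\pm1/2$. For $r=3/2$, the space $\Lambda^{-1/2}$ consists of the distributions $f_0+\sum\partial_if_i$ with $f_i\in\CC^{1/2}$; the assertion is then \cite[Theorem 8.34]{GT}, since $\mathcal P$ can be written in divergence form. By real interpolation, $\mathcal G$ maps $B^{a-2}_{\infty,\infty}$ to $\Lambda^a$. The former space is $\Lambda^{a-2}$ if $a>2$, and contains $L^\infty$ if $a=2$. So $u\in\Lambda^a$ in all cases, and this remains true in the original coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}(1)}
We keep the notation of Subsection~\ref{ss:lin}. Let $\varpi$ be a non-decreasing modulus of continuity for $dJ$ and $dJ'$.

\begin{lm}\label{lm:first}
For small $\delta$ and $|h|\le c\delta$,
\begin{equation}\label{first}
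|\Delta_hdF(p)|\lesssim M\Big(\ve\frac{|h|}{\delta}+\varpi(M|h|)\Big)+\delta^{-1/2}\Big(M^2|h|+\sup_P|\Delta_hdu|\Big).
\end{equation}
\end{lm}

\begin{proof}
Let $W=\Delta V$, and let the subscript $+$ denote translation by $S^{-1}h$. From \eqref{eqV},
\begin{align*}
\DD W={}&\big[\Delta\sK\,dV_+-dV_+\,\Delta\sJ\big]+\big[\dot\sK_+\,\Delta dG-(\Delta dG)\,\dot\sJ_+\big]\\
&+\big[(\Delta\dot\sK-\sA(W))\,dG-dG\,\Delta\dot\sJ\big].
\end{align*}
By \eqref{S}, $|\Delta\sJ|+|\Delta\sK|\lesssim\delta^{-1/2}M|h|$. So the first bracket is $O(\delta^{-1/2}M|h|\ve)$ in $L^q(B_{R_0/2})$. The second bracket has the same bound, by \eqref{avg}. The third is $O(\delta^{1/2}M\varpi(M|h|))$, by \eqref{dots} and \eqref{W}. Since $\partial\rho'_F\circ dF=\partial u$, we also have $|\NN W|\lesssim|\Delta_hdu|+M^2|h|$. We conclude by Proposition~\ref{prop:korn}, Sobolev's embedding and \eqref{W}.
\end{proof}

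Let $\mu=\sqrt\delta\,(1+|dF|)$. This function is bounded on $D$, and it tends to $0$ at $\partial D$ by Lemma~\ref{lm:small}. Fix $0<\beta<1/2$. For $\tau\in(0,1)$, let $w(t)=(t+\tau)^\beta$ and
$$N=\sup_D\frac{\mu}{w(\delta)}<\infty.$$
We bound $N$ independently of $\tau$. Let $\theta>0$. Below, $C_\theta\ge1$ denotes constants which depend on $\theta$ but not on $\tau$. The other constants depend on neither.

Outside a compact set we have $\mu\le\theta$. Hence $\mu^2\le(\theta N+C_\theta)w(\delta)$ on $D$, and Lemma~\ref{lm:u}(i) gives
$$\sup_P|\Delta_hdu|\lesssim(\theta N+C_\theta)\,w(\delta).$$
Moreover $\sqrt\delta M\lesssim Nw(\delta)$, while $\ve$, $\varpi(M\delta)$ and $\sqrt\delta M$ are bounded and tend to $0$ with $\delta$. So \eqref{first} yields
$$|\Delta_hdF(p)|\lesssim(\theta N+C_\theta)\,\delta^{-1/2}w(\delta),\qquad|h|\le c\delta.$$

Start at $p$ and move in a fixed inward direction, with steps $c\delta(p_j)$ from the successive points $p_j$, until a fixed compact subset of $D$ is reached. The numbers $\delta(p_j)$ grow geometrically. Since $\beta<1/2$, the numbers $\delta(p_j)^{-1/2}w(\delta(p_j))$ decrease geometrically. Summing the last estimate, we get $\mu(p)\lesssim(\theta N+C_\theta)w(\delta)$. Finitely many charts cover $\partial D$, so $N\le C(\theta N+C_\theta)$.

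Choose $\theta=1/(2C)$ and let $\tau\to0$. We obtain $\mu\lesssim\delta^\beta$ for every $\beta<1/2$, that is,
\begin{equation}\label{almostlip}
|dF|\lesssim\delta^{-\gamma}\qquad\text{for every }\gamma>0.
\end{equation}
By Lemma~\ref{lm:HL}, this proves Theorem~\ref{th:reg}(1).\qed

\subsection{Proof of Theorem \ref{th:reg}(2) and Corollary \ref{cor:r}}
Inside $D$, elliptic regularity shows that $F$ is $\CC^a$ for every $a<s+1$. So we work near the boundary. Fix $\kappa$ with $0<2\kappa<\min(s-1,1/4)$.

By \eqref{almostlip} and Lemma~\ref{lm:u}(ii), $du$ is $\CC^{3/4}$ up to the boundary. The diameter of $P$ is $O(\sqrt\delta)$, so Lemma~\ref{lm:small} gives
\begin{equation}\label{eps}
\ve\lesssim\delta^{1/4}.
\end{equation}
We may take $\varpi(t)=Ct^{2\kappa}$. For $|h|\le c\delta$, estimates \eqref{first} and \eqref{almostlip} now give
$$|\Delta_hdF(p)|\lesssim M^2|h|^{2\kappa}\lesssim\delta^{-\kappa}|h|^{2\kappa}\lesssim|h|^\kappa.$$
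Thus $F\in\Lambda^{1+\kappa}(\overline D)$ by Lemma~\ref{lm:HL}. Finitely many applications of the next proposition prove Theorem~\ref{th:reg}(2). Corollary~\ref{cor:r} is the case $s=\min(r,r')-1/2$.

\begin{prop}
If $F\in\Lambda^\sigma(\overline D)$ with $1<\sigma<s$, then $F\in\Lambda^{\sigma'}(\overline D)$, where $\sigma'=\min(s,\sigma+\kappa)$.
\end{prop}

\begin{proof}
Fix an integer $m>s$. For $0<|h|\le c\delta$, put
$$\eta=\delta^{1/2}|h|^{\sigma'-1},\qquad e_k(R)=\sup_\xi\|\Delta^kV\|_{W^{1,q}(B_R)}.$$
We claim that, for $k\ge2m$ and $R\le R_0/2$, there is $R'>0$ such that
\begin{equation}\label{rec}
e_k(R')\lesssim\eta+|h|^{1/2}e_{k-m}(R).
\end{equation}
Let $W=\Delta^kV$. By Proposition~\ref{prop:korn}, it is enough to bound $\NN W$ in $L^\infty(B_{R/2})$ and $\DD W$ in $L^q(B_{R/2})$ by the right-hand side of \eqref{rec}.

\smallskip
{\em A product estimate.} Let $f\in\Lambda^a$, with $0<a<m$, satisfy $|\Delta_hf|\lesssim|h|^\gamma$. Then
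\begin{equation}\label{prod}
|\Delta_h^k(f\,\partial_\xi F)-f\,\Delta_h^k\partial_\xi F|\lesssim|h|^a+|h|^{\gamma+\sigma-1}.
\end{equation}
Indeed, in \eqref{leib} the terms with $i\ge m$ are $O(|h|^a)$. In those with $1\le i<m$, more than $m$ differences fall on $\partial_\xi F\in\Lambda^{\sigma-1}$.

\smallskip
{\em The normal component.} Take $f=(\partial\rho')\circ F$. It is Lipschitz and belongs to $\Lambda^{\sigma'-1/2}$. The product $f\,\partial_\xi F=\partial u(\xi)$ also belongs to $\Lambda^{\sigma'-1/2}$, by Lemma~\ref{lm:u}(iii). So \eqref{W} and \eqref{prod} give
$$|\NN W|\lesssim|h|^{\sigma'-1/2}+|h|^\sigma\lesssim\eta.$$

\smallskip
{\em The left-hand side of \eqref{eqV}.} Apply $\Delta^k$, and let $i$ be the number of differences which fall on $\sJ$ or $\sK$ in \eqref{leib}.
\begin{itemize}
\item The terms with $i=0$ give $dW\,\sJ-\sK\,dW$.
\item If $1\le i<m$, then $|\Delta^i\sJ|+|\Delta^i\sK|\lesssim\delta^{-1/2}|h|\lesssim|h|^{1/2}$. These terms are $O(|h|^{1/2}e_{k-m}(R))$ in $L^q$.
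\item If $i\ge m$, then $|\Delta^i\sJ|+|\Delta^i\sK|\lesssim\delta^{-1/2}|h|^\sigma$, because $J$ and $J'\circ F$ are $\Lambda^\sigma$. By \eqref{eps}, the $L^q$ norm of these terms is $\lesssim\delta^{-1/4}|h|^\sigma\lesssim\delta^{1/2}|h|^{\sigma-3/4}\le\eta$.
\end{itemize}

\smallskip
{\em The right-hand side of \eqref{eqV}.} Apply \eqref{leib} with $dG$ as the untranslated factor, and let $i$ now be the number of differences which fall on $\dot\sJ$ or $\dot\sK$.
\begin{itemize}
\item If $i<m$, we use $|\dot\sJ|+|\dot\sK|\lesssim\delta^{1/2}$. By \eqref{avg}, $\|\Delta^{k-i}dG\|_{L^q}\lesssim\delta^{-1}|h|\,e_{k-m}(R)$. These terms are again $O(|h|^{1/2}e_{k-m}(R))$.
\item If $m\le i<k$, then $|\Delta^i\dot\sJ|+|\Delta^i\dot\sK|\lesssim\delta^{1/2}|h|^{\sigma-1}$ by \eqref{dots}. Also $\|\Delta^{k-i}dG\|_{L^q}\lesssim\ve|h|/\delta\lesssim|h|^{1/4}$ by \eqref{avg} and \eqref{eps}. These terms are $O(\eta)$.
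\item If $i=k$, then $|\Delta^k\dot\sJ|\lesssim\delta^{1/2}|h|^{s-1}\le\eta$. Apply \eqref{prod} to $f=(dJ')\circ F$, with $a=\sigma'-1$ and $\gamma=\kappa$. In view of \eqref{dots} and \eqref{W}, this gives $\Delta^k\dot\sK=\sA(W)+O(\eta)$. These terms therefore contribute $\sA(W)\,dG+O(\eta)$.
\end{itemize}
This bounds $\DD W$ as required, and proves \eqref{rec}.

\smallskip
Start from $e_m(R_0/2)\lesssim1$ and apply \eqref{rec} $j$ times, where $j\ge2s$ is a fixed integer. For $k=(j+1)m$ and some fixed $R>0$, we obtain
$$e_k(R)\lesssim\eta+|h|^{j/2}\lesssim\eta.$$
By Sobolev's embedding and \eqref{W}, $|\Delta_h^kdF(p)|\lesssim|h|^{\sigma'-1}$ whenever $|h|\le c\delta(p)$. Lemma~\ref{lm:HL} gives $dF\in\Lambda^{\sigma'-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
We use the standard fact that a bounded strictly pseudoconvex domain of $\C^{n+1}$ with $\CC^r$ boundary, $2\le r\le\infty$, has a $\CC^r$ defining function which is strictly plurisubharmonic on its closure. This function remains strictly plurisubharmonic for all structures $\CC^1$-close to $J_{st}$.

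In each example, $0\in\partial D$, the points $(x,\pri0)$ lie in $D$ for small $x>0$, and $F_1(x,\pri0)=\phi(x)$ for an explicit function $\phi$. The asserted lack of regularity of $F$ is read off from $\phi$. When $s>1$, the map $F$ is a $\CC^1$ diffeomorphism of the closures, so $F^{-1}$ is no more regular than $F$.

\subsubsection{Case (a): the construction}
Let $\lambda$ be a smooth convex function, with $\lambda=0$ on $(-\infty,1]$ and $\lambda'>0$ on $(1,\infty)$. Put
$$r=|\pri z|^2-x_0+\lambda(|z_0|^2),\qquad D=D'=\{r<0\}.$$
This domain is bounded, convex, smooth and strictly pseudoconvex. Let $\zeta=z_0-|\pri z|^2$. On $\overline D$ near $0$, we have $|r|=\Re\zeta\le|z_0|$ and $|z|^2\lesssim|z_0|$.

Let $\chi$ be a real cut-off function with very small support, equal to $1$ near $0$. Let $\epsilon>0$ be small, and $L(t)=\log\log\log(1/t)$. Define
$$\begin{array}{lll}
\phi=\epsilon\chi\,z_0^s,&\psi=0,&\text{if $s$ is not an integer,}\\[2pt]
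\phi=\epsilon\chi\,z_0^sL(z_0),&\psi=\epsilon\chi\,\zeta^sL(|z|),&\text{if $s$ is an integer.}
\end{array}$$
These functions are smooth on $\overline D\setminus\{0\}$. Set $F=(F_0,z_1+\phi,z_2,\dots,z_n)$, where
$$F_0=z_0+2\bar z_1(\phi-\psi)+|\phi|^2-|\psi|^2+(-1)^s(2z_1+\psi)\psi.$$
For $\psi=0$, this is a Heisenberg translation with the variable parameter $\phi$. A direct computation gives
$$r\circ F-r=\Re\big[(2z_1+\psi)(\bar\psi-(-1)^s\psi)\big]=O(\epsilon)\,r,$$
since $|\bar\zeta^s-(-\zeta)^s|\lesssim\Re\zeta$ for an integer $s$. So $F$ maps $D$ properly to itself.

Near $0$ we have $|d\phi|\lesssim\epsilon L(|z|)$ and $|dF_0-dz_0|\lesssim\epsilon|z|L(|z|)^2$. Hence the determinants of $dF$ and of its complex linear part $\partial F$ are $1+O(\epsilon)$. Thus $F$ is a covering of the convex domain $D$, and so a diffeomorphism.

Let $J=F^*J_{st}$. Its $(1,0)$-forms are spanned by the components of $dz+A\,d\bar z$, where $A=(\partial F)^{-1}\bar\partial F$. It remains to show that $A$ is $O(\epsilon)$ in $\CC^s(\overline D)$. This is clear away from $0$. Near $0$, only $F_0$ fails to be holomorphic, and
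\begin{equation}\label{dbar}
\bar\partial F_0=(\phi-\psi)\big(2\,d\bar z_1+\overline{\partial\phi}\big)+\psi\,\overline{\partial(\phi-\psi)}+\big[2(-1)^s(z_1+\psi)-2\bar z_1-\bar\psi\big]\bar\partial\psi.
\end{equation}
If $s$ is not an integer, then $s>1$ and $\psi=0$. We get $|\nabla^jA|\lesssim\epsilon|z_0|^{s-j}$ for all $j$. As $|z_0|\ge|r|$, Lemma~\ref{lm:HL} gives the required bound.

\subsubsection{Case (a): integer exponents}
Work on $\overline D\setminus\{0\}$ near $0$, and put $l=\log\log(1/|z|)$. Consider the estimates
\begin{equation}\label{neg}
|\nabla^je|\le C_{j,\gamma}\,l^{-\gamma}|z_0|^{-j}\qquad\text{for all }\gamma<1.
\end{equation}
Call a function $e$ {\em negligible} if \eqref{neg} holds for all $j\ge0$. Call it {\em slow} if \eqref{neg} holds for all $j\ge1$ and $|e|\lesssim l^\gamma$ for all $\gamma>0$. Slow functions form an algebra, in which the negligible ones are an ideal.

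Polynomials, $L(z_0)$ and $L(|z|)$ are slow. If $x$ is any real coordinate, then $x$, $x\nabla(L(|z|))$ and $z_0L'(z_0)$ are negligible. So is $L(z_0)-L(|z|)$, because $|z|^2\lesssim|z_0|\le|z|$ gives $\log\log(1/z_0)=l+O(1)$. It follows that the entries of $\partial F$ and of $(\partial F)^{-1}$ are slow, uniformly in $\epsilon$.

Give weight $1$ to $z_0,\bar z_0$ and weight $1/2$ to the other variables. Let $\mathcal I$ be the set of finite sums of terms $eQ$, where $Q$ is a monomial of weight at least $s$, and either $e$ is negligible, or $e$ is slow and $\deg Q>s$. It is a module over the slow functions. Since $|\nabla^jQ|\lesssim|z_0|^{s-j}$, the derivatives of order at most $s$ of an element of $\mathcal I$ tend to $0$ at the origin. Thus the elements of $\mathcal I$ are of class $\CC^s$ on $\overline D$ near $0$. Their first derivatives are negligible.

We check that the three terms of \eqref{dbar} have coefficients in $\epsilon\mathcal I$. For the first term, we have
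$$\phi-\psi=\epsilon\big(L(z_0)-L(|z|)\big)z_0^s+\epsilon L(|z|)\,(z_0^s-\zeta^s)\in\epsilon\mathcal I.$$
The second term is then the product of $\psi$ with a negligible form. For the third term, the bracket is a combination of the coordinates with slow coefficients, and for each coordinate $x$ the form
$$x\,\bar\partial\psi=\epsilon\,\zeta^s\,x\,\bar\partial\big(L(|z|)\big)-\epsilon s\,L(|z|)\,x\,\zeta^{s-1}\sum_{j\ge1}z_j\,d\bar z_j$$
has coefficients in $\epsilon\mathcal I$. Hence $A$ is $O(\epsilon)$ in $\CC^s(\overline D)$.

For $s=1$ we must still check that $F^{-1}$ is not Lipschitz. For small $x>0$, the point $z=(x,-\epsilon xL(x),0,\dots,0)$ lies in $D$, and $F(z)=(x+O(x^2L(x)^2),\pri0)$. So $|z|/|F(z)|\to\infty$ as $x\to0$. This completes case (a).

\subsubsection{Case (b)}
Let $r=s+1/2$, and let $k\ge3$ be the integer with $k-1<r<k$. Let $D$ be the ball $\{|z|^2<x_0\}$. Put $\phi(z_0)=z_0^s$ if $s$ is not an integer, and $\phi(z_0)=z_0^s\log z_0$ otherwise. The shear $F(z)=(z_0,z_1+\phi(z_0),z_2,\dots,z_n)$ maps $D$ biholomorphically onto $D'=\{x_0>0,\ H<0\}$, where
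$$H=|z|^2-x_0+H_1,\qquad H_1=-2\Re(\bar z_1\phi)+|\phi|^2.$$
Away from $0$, the boundary of $D'$ is smooth and strictly pseudoconvex. Near $0$ it is a $\CC^1$ graph $x_0=g(y_0,\pri z)$, on which $|z_1|\lesssim|z_0|^{1/2}$.

We have $|\phi^{(j)}|\lesssim|z_0|^{s-j}\log(1/|z_0|)$ for all $j$, and the logarithm can be omitted for $j=k$. On the graph, therefore, $\nabla^jH_1\to0$ at the origin for $j<k$, and $|\nabla^kH_1|\lesssim|z_0|^{r-k}$. By implicit differentiation, $g$ is of class $\CC^{k-1}$, has the same $2$-jet at $0$ as the graph of the sphere, and satisfies $|\nabla^kg|\lesssim|y_0|^{r-k}$. The Hardy--Littlewood lemma, applied on each side of $\{y_0=0\}$, gives $g\in\CC^r$. Hence $D'$ is a strictly pseudoconvex domain with $\CC^{s+1/2}$ boundary, and Theorem~\ref{th:sharp} is proved.\qed

\end{document}
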